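\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\tL}{\tilde L}
\newcommand{\MG}[5]{G^{#1}_{#2}\Big(\begin{smallmatrix}#3\\#4\end{smallmatrix}\Big|\,#5\Big)}

\title{\bf Singular values of products of Gaussian random matrices\\ without group integrals or Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the product of $M$ independent complex Gaussian matrices of size $N\times N$. Akemann, Kieburg and Wei showed that its squared singular values form a determinantal point process, and expressed the joint density and all correlation functions through Meijer $G$-functions. We give an elementary proof for all $N$ and $M$, with all constants, including their result on the joint statistics of the product and its first factor. Averaging over one factor is a linear map on symmetric polynomials. Its matrix in the basis of Schur polynomials is symmetric by Cauchy's determinant and triangular by Gram--Schmidt, so it is diagonal. The joint density can then be read off from its moments, and the biorthogonality behind the kernel reduces to the binomial theorem. No integral over the unitary group, no Jacobian of a matrix decomposition and no representation theory is used.
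\end{abstract}

\section{Introduction}\label{intro}

Products of random matrices describe systems that act on a signal in several independent stages, such as a wireless channel with several layers of scatterers \cite{Muller}. The amplification of the signal is measured by the singular values of the product. For complex Gaussian factors these can be treated exactly, see \cite{AI} for a review.

The basic result is due to Akemann, Kieburg and Wei \cite{AKW}. For any number $M$ of square factors of any size $N$ they found the joint probability density function (jpdf) of the squared singular values, the joint density of these with the squared singular values of the first factor, and all correlation functions of both. Their formulae led to the extension to rectangular factors \cite{AIK} and to new limiting kernels at the hard edge \cite{KZ}.

The derivation in \cite{AKW} rests on two substantial inputs, the Jacobian of the singular value decomposition and the Harish-Chandra--Itzykson--Zuber (HCIZ) integral \cite{HC,IZ}. The shortest later version that we know is that of Kuijlaars and Stivigny \cite{KS}. They use the same two inputs to find the effect of a single factor, which is the eigenvalue law of a correlated Wishart matrix \cite{BBP}, and then iterate. Kieburg and K\"osters \cite{KK} keep the Jacobian, and replace the HCIZ integral by the Gelfand--Naimark formula and the uniqueness theorem for the spherical transform. Kuijlaars \cite{Kui} starts from Baryshnikov's density for the eigenvalues of a corner of a matrix, degenerates and iterates it to treat truncated unitary factors, and reaches Gaussian factors as a limit. Character expansions, as in \cite{SM}, need the Jacobian together with the representation theory of the unitary group.

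Our purpose is to prove the results of \cite{AKW} without any of these inputs. We never parametrise the matrices, and we do not assume the classical case $M=1$. The central step is the observation that a certain finite matrix $T$, which records Gaussian averages of symmetric polynomials, is both symmetric and triangular. For the jpdf we need only linear algebra, the determinant identities of Cauchy and Andr\'eief, and the fact that a measure with exponential tails is fixed by its moments.

Several of the ideas have a history. The average (\ref{Schuravg}) below is classical \cite{James,HSS,FR}. It is usually derived from group theory or from the eigenvalue density, and averages of this kind were applied to characteristic polynomials of products in \cite{For}. The work closest to our proof of it is Takemura's monograph \cite{Tak}. He constructs zonal polynomials from the triangularity of the Wishart average, and identifies the complex ones with Schur polynomials through a Gaussian generating function. We take both devices from him. In place of the theory of zonal polynomials we use that a product of two Gaussian matrices is distributed like its adjoint, which is a form of Gelfand's trick. Combining self-adjointness with triangularity is familiar from \cite[Ch.~VI]{Mac}, and products of bounded matrices were studied through symmetric polynomials in \cite{GM,AS}. The iteration over the factors is that of \cite{KS}. What we add is the short route from the matrix entries to the density and its kernel. The final formulae are those of \cite{AKW}.

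In section \ref{jpdf} we compute the polynomial averages, and deduce from them the jpdf (\ref{main1}) and its two-matrix version (\ref{main2}). Section \ref{corr} contains the biorthogonal functions and the correlation functions (\ref{main3}) and (\ref{main4}). We conclude in section \ref{conc}. The translation into Meijer $G$-functions is given in appendix \ref{appG}.

\section{Joint density of the singular values}\label{jpdf}

We call an $N\times N$ matrix $X$ Gaussian if its entries are independent with density $\pi^{-1}\e^{-|z|^2}$ on $\mathbb C$. The $|X_{ij}|^2$ are then independent exponential variables of mean one. The matrices $X^\dag$ and $UXV$, for fixed unitary $U$ and $V$, are again Gaussian. We study the eigenvalues $s_1,\ldots,s_N$ of $P_MP_M^\dag$, where
\begin{equation}
P_M\equiv X_MX_{M-1}\cdots X_1
\end{equation}
has independent Gaussian factors. Eigenvalues are listed in uniformly random order, so their densities are symmetric functions on $\R_+^N=(0,\infty)^N$. Determinants run over $1\le i,j\le N$ unless indicated otherwise, and we abbreviate
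\begin{equation}
\Delta(a)\equiv\prod_{i<j}(a_j-a_i)=\det\big[a_i^{j-1}\big]\ ,\qquad
\kappa\equiv\prod_{j=1}^N\Gamma(j)\ .
\end{equation}
We will use Andr\'eief's identity, which follows by expanding the two determinants on the left,
\begin{equation}\label{Andreief}
\int d^Nt\ \det[f_i(t_j)]\,\det[g_i(t_j)]=N!\,\det\Big[\int dt\,f_i(t)g_j(t)\Big]\ .
\end{equation}
With sums in place of integrals it is the Cauchy--Binet formula.

\subsection{Averages of symmetric polynomials}\label{avg}

For integers $0\le\la_1\le\ldots\le\la_N$ the Schur polynomial is defined by
\begin{equation}\label{Schur}
S_\la(a)\equiv\frac{\det\big[a_i^{\la_j+j-1}\big]}{\Delta(a)}\ .
\end{equation}
The numerators form a basis of the antisymmetric polynomials, all of which are divisible by $\Delta$. Hence the $S_\la$ form a basis of the symmetric polynomials. They are homogeneous of degree $|\la|=\sum_j\la_j$.

For a symmetric polynomial $f$ and a matrix $A$ we write $f(A)$ for the value of $f$ at the eigenvalues of $A$. This is a polynomial in the entries of $A$. Let $X$ be Gaussian and $A=\diag(a_1,\ldots,a_N)$. The average of $S_\la(XAX^\dag)$ is a homogeneous polynomial in $a$, and it is symmetric because the columns of $X$ can be permuted. We may therefore expand
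\begin{equation}\label{Tdef}
\E\,S_\la(XAX^\dag)=\sum_{|\mu|=|\la|}T_{\la\mu}\,S_\mu(a)\ .
\end{equation}

\paragraph{The matrix $T$ is symmetric.}
Let $Y$ be a Gaussian matrix independent of $X$, and let $B=\diag(b_1,\ldots,b_N)$. Since $\Tr BYAY^\dag=\sum_{i,j}b_ia_j|Y_{ij}|^2$, we have for small real $a$ and $b$
\begin{equation}\label{Cauchy}
\E\,\exp\big[\Tr BYAY^\dag\big]=\prod_{i,j}\frac1{1-a_ib_j}
=\frac{\det\big[(1-a_ib_j)^{-1}\big]}{\Delta(a)\Delta(b)}
=\sum_\la S_\la(a)S_\la(b)\ .
\end{equation}
The second equality is Cauchy's determinant, and the third is the Cauchy--Binet formula applied to $(1-a_ib_j)^{-1}=\sum_ka_i^kb_j^k$. The terms of degree $n$ in $a$ give
\begin{equation}
\frac1{n!}\,\E\big(\Tr BYAY^\dag\big)^n=\sum_{|\la|=n}S_\la(A)S_\la(B)\ .
\end{equation}
By the unitary invariance of $Y$ this polynomial identity holds for all Hermitian $A$ and $B$. We substitute $XAX^\dag$ for $A$ and average over $X$. With $Z=YX$ the result is
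\begin{equation}\label{sym}
\frac1{n!}\,\E\big(\Tr BZAZ^\dag\big)^n=\sum_{|\la|=|\mu|=n}T_{\la\mu}\,S_\la(b)S_\mu(a)\ .
\end{equation}
On the left, exchanging $A$ and $B$ amounts to replacing $Z$ by $Z^\dag=X^\dag Y^\dag$, which has the same distribution. Thus $T_{\la\mu}=T_{\mu\la}$.

\paragraph{The matrix $T$ is triangular.}
Order the monomials $a^\mu=\prod_ja_j^{\mu_j}$ lexicographically, comparing first the exponent of $a_N$, then that of $a_{N-1}$, and so on. Leading terms multiply, so eq.~(\ref{Schur}) shows that $S_\la$ has the leading term $a^\la$. Fix an invertible $X$, and let $r_j>0$ be the squared distance of its $j$-th column from the span of the columns $j+1,\ldots,N$. The elementary symmetric polynomial $e_k$ of a matrix is the sum of its principal minors of size $k$, and so
\begin{equation}\label{ek}
e_k(XAX^\dag)=e_k(AX^\dag X)=\sum_{|I|=k}\ \det_{i,j\in I}\big[(X^\dag X)_{ij}\big]\prod_{j\in I}a_j
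=\prod_{j>N-k}(r_ja_j)+\text{lower terms}\ .
\end{equation}
In the last step we evaluated the Gram determinant of the last $k$ columns by Gram--Schmidt.

For $f=e_k$, passing from $f(a)$ to $f(XAX^\dag)$ thus changes the leading term only by $a_j\to r_ja_j$. The same is then true for products of the $e_k$. It is true for every symmetric polynomial $f$, because $f$ is a linear combination of such products and different products have different leading monomials. In particular
\begin{equation}
S_\la(XAX^\dag)=r^\la a^\la+\text{lower terms}\ .
\end{equation}
Averaging and comparing with eq.~(\ref{Tdef}), we find that $T_{\la\mu}=0$ when $a^\mu$ is higher than $a^\la$, and that $T_{\la\la}=\E\,r^\la$.

\medskip
A symmetric triangular matrix is diagonal, so it only remains to evaluate $\E\,r^\la$. Given the columns $j+1,\ldots,N$, the number $r_j$ is the squared length of a standard complex Gaussian vector in their $j$-dimensional orthogonal complement. The $r_j$ are therefore independent with densities $r^{j-1}\e^{-r}/\Gamma(j)$, and we obtain
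\begin{equation}\label{Schuravg}
\E\,S_\la(XAX^\dag)=S_\la(a)\prod_{j=1}^N\frac{\Gamma(\la_j+j)}{\Gamma(j)}\ .
\end{equation}

\subsection{From the averages to the jpdf}\label{dens}

The answer is built from the scalar case $N=1$. For $a>0$ let $w_M(s|a)$ be the density of $a$ times a product of $M$ independent exponential variables of mean one. By definition
\begin{gather}
w_1(s|a)=a^{-1}\e^{-s/a}\ ,\qquad
w_{M+M'}(s|a)=\int_0^\infty dt\,w_M(s|t)\,w_{M'}(t|a)\ ,\label{semigroup}\\
\int_0^\infty ds\,s^k\,w_M(s|a)=(k!)^Ma^k\ .\label{moments}
\end{gather}
We now show that for distinct $a_1,\ldots,a_N>0$ the eigenvalues of $P_MAP_M^\dag$ have the density
\begin{equation}\label{QM}
Q_M(s|a)\equiv\frac1{N!\,\kappa^M}\,\frac{\Delta(s)}{\Delta(a)}\,\det\big[w_M(s_i|a_j)\big]\ .
\end{equation}

For $M=1$, eqs.~(\ref{Andreief}) and (\ref{moments}) give
\begin{equation}
\int_{\R_+^N}d^Ns\ S_\la(s)\,Q_1(s|a)
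=\frac{\det\big[\Gamma(\la_i+i)\,a_j^{\la_i+i-1}\big]}{\kappa\,\Delta(a)}\ ,
\end{equation}
which is the right hand side of eq.~(\ref{Schuravg}). Let $\nu$ be the signed measure obtained by subtracting $Q_1(s|a)\,d^Ns$ from the law of the eigenvalues of $XAX^\dag$. It annihilates all symmetric polynomials, and being permutation invariant it annihilates all polynomials. For $0<\epsilon<1/\max_ja_j$ the function $\exp[\epsilon\sum_is_i]$ is integrable against $|\nu|$. This follows from the explicit form of $Q_1$ and from $\Tr XAX^\dag=\sum_{i,j}a_j|X_{ij}|^2$. The Fourier transform of $\nu$ is therefore analytic in a complex neighbourhood of $\R^N$, and all its derivatives vanish at the origin. Hence $\nu=0$.

Further factors are added by induction.\footnote{We match moments for a single factor only, because $w_M$ has no exponential moments for $M\ge2$.} Condition on $P_M$ and write $P_MAP_M^\dag=U\diag(t)U^\dag$ with $U$ unitary. The $t_j$ have the density $Q_M(t|a)$, so they are almost surely distinct and positive. As $X_{M+1}U$ is Gaussian, the eigenvalues of $P_{M+1}AP_{M+1}^\dag$ have the conditional density $Q_1(s|t)$. In the average over $t$ the factors $\Delta(t)$ cancel, and eqs.~(\ref{Andreief}) and (\ref{semigroup}) yield
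\begin{equation}
\int_{\R_+^N}d^Nt\ Q_1(s|t)\,Q_M(t|a)=Q_{M+1}(s|a)\ .
\end{equation}
This proves that eq.~(\ref{QM}) is the density for all $M$.

Finally we let $A$ tend to the unit matrix. The function $w_M$ is smooth on $\R_+^2$, see appendix \ref{appG}, and we set
\begin{equation}\label{chi}
\chi_j^{(M)}(s)\equiv\partial_a^{\,j}\,w_M(s|a)\Big|_{a=1}\ .
\end{equation}
Column operations turn $\det[w_M(s_i|a_j)]/\Delta(a)$ into the determinant whose $(i,j)$ entry is the divided difference of $w_M(s_i|\,\cdot\,)$ at $a_1,\ldots,a_j$. This entry tends to $\chi^{(M)}_{j-1}(s_i)/\Gamma(j)$, uniformly on compact subsets of $\R_+$. At the same time the eigenvalues of $P_MAP_M^\dag$ tend to those of $P_MP_M^\dag$, which are almost surely positive. Testing against continuous functions of compact support in $\R_+^N$, we see that the latter have the density
\begin{equation}\label{jpdfchi}
\mathcal P^{(M)}(s)=\frac1{N!\,\kappa^{M+1}}\,\Delta(s)\,\det\big[\chi^{(M)}_{j-1}(s_i)\big]\ .
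\end{equation}
By eq.~(\ref{span}) of the appendix, column operations bring this into the form of the first main result of \cite{AKW}. For all $N,M\ge1$ the squared singular values of $P_M$ have the jpdf
\begin{equation}\label{main1}
\mathcal P^{(M)}(s)=\frac{1}{N!\prod_{j=1}^N\Gamma(j)^{M+1}}\ \Delta(s)\,
\det\Big[\MG{M,0}{0,M}{-}{0,\ldots,0,j-1}{s_i}\Big]\ .
\end{equation}
As a check, $\e^s\chi_j^{(1)}(s)$ is a monic polynomial of degree $j$ by eq.~(\ref{chi}). For $M=1$ we thus recover the Laguerre ensemble, $\mathcal P^{(1)}(s)=\Delta(s)^2\prod_j\e^{-s_j}/(N!\,\kappa^2)$.

\subsection{The jpdf including the first factor}\label{twomm}

Let $M\ge2$ and let $t_1,\ldots,t_N$ be the squared singular values of $X_1$. They have the density $\mathcal P^{(1)}(t)$. Conditioning on $X_1$ as above, the $s_j$ have the density $Q_{M-1}(s|t)$. We multiply the two and insert eq.~(\ref{wG}) for $w_{M-1}$. This gives the second main result of \cite{AKW}, the two-matrix density
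\begin{equation}\label{main2}
\mathcal P^{(M)}(s,t)=\frac{\Delta(s)\Delta(t)}{N!^2\,\kappa^{M+1}}\ \prod_{j=1}^N\frac{\e^{-t_j}}{t_j}\
\det\Big[\MG{M-1,0}{0,M-1}{-}{0,\ldots,0}{\frac{s_i}{t_j}}\Big]\ .
\end{equation}

\section{Correlation functions of the singular values}\label{corr}

The correlation functions of the two densities are defined by
\begin{align}
R_k^{(M)}(s_1,\ldots,s_k)&\equiv\frac{N!}{(N-k)!}\int\prod_{i>k}ds_i\ \mathcal P^{(M)}(s)\ ,\\
R_{k,l}^{(M)}(s_1,\ldots,s_k;t_1,\ldots,t_l)&\equiv\frac{N!^2}{(N-k)!\,(N-l)!}\int\prod_{i>k}ds_i\prod_{j>l}dt_j\ \mathcal P^{(M)}(s,t)\ .
\end{align}
To compute them we need polynomials dual to the functions $\chi_j^{(M)}$ in eq.~(\ref{jpdfchi}).

\subsection{The biorthogonal functions}

The $\chi_j^{(M)}$ extract Taylor coefficients at $a=1$. We therefore take the monic polynomial whose integral against $w_M(s|a)$ is proportional to $(a-1)^i$. By eq.~(\ref{moments}) and the binomial theorem,
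\begin{equation}\label{p}
p_i^{(M)}(s)\equiv\sum_{k=0}^i(-1)^{i-k}\binom ik\Big(\frac{i!}{k!}\Big)^Ms^k
=(-1)^i(i!)^M\,{}_1F_M(-i;1,\ldots,1;s)
\end{equation}
satisfies
\begin{equation}\label{binom}
\int_0^\infty ds\ p_i^{(M)}(s)\,w_M(s|a)=(i!)^M(a-1)^i\ .
\end{equation}
We differentiate $j$ times at $a=1$, as the bound (\ref{bound}) permits, and find
\begin{equation}\label{biorth}
\int_0^\infty ds\ p_i^{(M)}(s)\,\chi_j^{(M)}(s)=h_j\,\delta_{ij}\ ,\qquad h_j\equiv(j!)^{M+1}\ .
\end{equation}
For $M=1$, eq.~(\ref{p}) is the monic Laguerre polynomial $\tL_i=(-1)^ii!\,L_i$. Eq.~(\ref{biorth}) then says that the monic polynomial $\e^s\chi_j^{(1)}(s)$ is orthogonal to all lower degrees for the weight $\e^{-s}$. Hence $\chi_j^{(1)}(s)=\e^{-s}\tL_j(s)$.

\subsection{The kernels and the correlation functions}

Keeping the labels of \cite{AKW}, we define
\begin{equation}\label{H01}
H_{01}(s,s')\equiv\sum_{j=0}^{N-1}\frac{p_j^{(M)}(s)\,\chi_j^{(M)}(s')}{h_j}\ .
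\end{equation}
Since $\Delta(s)=\det[p^{(M)}_{j-1}(s_i)]$ and $\prod_{j=0}^{N-1}h_j=\kappa^{M+1}$, eq.~(\ref{jpdfchi}) reads $\mathcal P^{(M)}(s)=\det[H_{01}(s_i,s_j)]/N!$. By eq.~(\ref{biorth}) we have $\int ds\,H_{01}(s,s)=N$ and $\int ds'\,H_{01}(s,s')H_{01}(s',s'')=H_{01}(s,s'')$. For a kernel with these two properties, expansion along the last column gives Dyson's formula \cite{Mehta},
\begin{equation}
\int_0^\infty ds_k\det_{1\le i,j\le k}[H_{01}(s_i,s_j)]=(N-k+1)\det_{1\le i,j\le k-1}[H_{01}(s_i,s_j)]\ .
\end{equation}
We apply it $N-k$ times and insert eqs.~(\ref{p}) and (\ref{chiG}). For all $M\ge1$ and $1\le k\le N$ we arrive at
\begin{equation}\label{main3}
R_k^{(M)}(s_1,\ldots,s_k)=\det_{1\le a,b\le k}\Bigg[\sum_{j=0}^{N-1}\frac1{j!}\,
{}_1F_M(-j;1,\ldots,1;s_a)\,\MG{M,1}{1,M+1}{-j}{0,\ldots,0}{s_b}\Bigg]\ .
\end{equation}

For the mixed correlation functions we use, as in \cite{AKW}, the general theorem of Eynard and Mehta \cite{EM}, see also \cite{Joh}. For two levels it states the following. Suppose that a probability density has the form
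\begin{equation}\label{EMform}
\frac1{N!^2\prod_{j=0}^{N-1}h_j}\,\det[p_{j-1}(s_i)]\,\det[W(s_i,t_j)]\,\det[\phi_{j-1}(t_i)]\ ,
\end{equation}
where $\iint ds\,dt\,p_i(s)W(s,t)\phi_j(t)=h_j\delta_{ij}$ with absolutely convergent integrals. Put $\chi_j(s)=\int dt\,W(s,t)\phi_j(t)$ and $\psi_j(t)=\int ds\,p_j(s)W(s,t)$. Then
\begin{equation}\label{main4}
R_{k,l}(s_1,\ldots,s_k;t_1,\ldots,t_l)=
\det\begin{bmatrix}H_{01}(s_a,s_b)&H_{00}(s_a,t_d)\\ H_{11}(t_c,s_b)&H_{10}(t_c,t_d)\end{bmatrix}_{\substack{1\le a,b\le k\\ 1\le c,d\le l}}\ ,
\end{equation}
where, with sums over $0\le j\le N-1$,
\begin{align*}
H_{01}(s,s')&=\sum_j\frac{p_j(s)\chi_j(s')}{h_j}\ ,&
H_{00}(s,t)&=\sum_j\frac{p_j(s)\phi_j(t)}{h_j}\ ,\\
H_{11}(t,s)&=\sum_j\frac{\psi_j(t)\chi_j(s)}{h_j}-W(s,t)\ ,&
H_{10}(t,t')&=\sum_j\frac{\psi_j(t)\phi_j(t')}{h_j}\ .
\end{align*}

The density (\ref{main2}) is of the form (\ref{EMform}) with
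\begin{equation}
p_j=p_j^{(M)}\ ,\qquad W(s,t)=t\,w_{M-1}(s|t)\ ,\qquad
\phi_j(t)=t^{-1}\chi_j^{(1)}(t)=t^{-1}\e^{-t}\tL_j(t)\ .
\end{equation}
Differentiating $w_M(s|a)=\int dt\,w_{M-1}(s|t)w_1(t|a)$ at $a=1$ shows that $\chi_j=\chi_j^{(M)}$. The required orthogonality is therefore eq.~(\ref{biorth}). Eq.~(\ref{moments}) gives absolute convergence, and applied to eq.~(\ref{p}) term by term it gives $\psi_j(t)=(j!)^{M-1}\,t\,\tL_j(t)$. Thus $R^{(M)}_{k,l}$ is given by eq.~(\ref{main4}) for all $M\ge2$, with $H_{01}$ from eq.~(\ref{H01}) and
\begin{align}
H_{00}(s,t)&=\frac{\e^{-t}}{t}\sum_{j=0}^{N-1}\frac{p_j^{(M)}(s)\,\tL_j(t)}{(j!)^{M+1}}\ ,\\
H_{11}(t,s)&=t\sum_{j=0}^{N-1}\frac{\tL_j(t)\,\chi_j^{(M)}(s)}{(j!)^2}-\MG{M-1,0}{0,M-1}{-}{0,\ldots,0}{\frac st}\ ,\\
H_{10}(t,t')&=\frac t{t'}\,\e^{-t'}\sum_{j=0}^{N-1}\frac{\tL_j(t)\,\tL_j(t')}{(j!)^2}\ .
\end{align}
These are the four kernels of \cite{AKW}.

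\section{Conclusions and an open question}\label{conc}

We have derived both joint densities of \cite{AKW} and all their correlation functions directly from the Gaussian entries. The work usually done by the singular value Jacobian and the HCIZ integral is done by eqs.~(\ref{sym}) and (\ref{ek}), which force $T$ to be diagonal. The normalisation is carried along and needs no separate computation. The limit $A\to1$ produces the dual functions $\chi_j^{(M)}$ themselves, so no bimoment determinants are needed, and the kernel of the product is found without passing through the two-matrix model.

The complex nature of the entries is essential in eq.~(\ref{Cauchy}). For real or quaternion entries the factors $1-a_ib_j$ appear, after rescaling, with the power $-1/2$ or $-2$. The Schur polynomials are then replaced by zonal polynomials \cite{Tak,Mac}, which have no representation like eq.~(\ref{Schur}). It would be interesting to know whether a comparison of moments can nevertheless give tractable densities in these symmetry classes.

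\appendix
\section{Some identities for Meijer $G$-functions}\label{appG}

Only two families of Meijer $G$-functions occur above. For an integer $j\ge0$ their defining integrals can be taken upwards along any line $\operatorname{Re}z=c>0$, and read
\begin{align}
\MG{M,0}{0,M}{-}{0,\ldots,0,j}{s}&=\int\frac{dz}{2\pi i}\ s^{-z}\,\Gamma(z)^M\,\frac{\Gamma(z+j)}{\Gamma(z)}\ ,\label{G1}\\
\MG{M,1}{1,M+1}{-j}{0,\ldots,0}{s}&=\int\frac{dz}{2\pi i}\ s^{-z}\,\Gamma(z)^M\,\frac{\Gamma(1+j-z)}{\Gamma(1-z)}\ .\label{G2}
\end{align}
The two ratios are the polynomials $z(z+1)\cdots(z+j-1)$ and $(-1)^j(z-1)\cdots(z-j)$. The integrals converge absolutely, because $\Gamma(z)$ decays exponentially along vertical lines.

By independence, $\int_0^\infty ds\,s^{z-1}w_M(s|a)=a^{z-1}\Gamma(z)^M$ for $\operatorname{Re}z>0$. Mellin inversion gives
\begin{equation}\label{wG}
w_M(s|a)=\int\frac{dz}{2\pi i}\ s^{-z}\,\Gamma(z)^M\,a^{z-1}=\frac1a\,\MG{M,0}{0,M}{-}{0,\ldots,0}{\frac sa}\ .
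\end{equation}
Hence $w_M$ is smooth on $\R_+^2$, and for every $c>0$
\begin{equation}\label{bound}
\big|\partial_a^{\,j}w_M(s|a)\big|\le C_{M,j,c}\ a^{c-1-j}\,s^{-c}\ .
\end{equation}
Take $c=1/2$ for $s\le1$ and $c$ large for $s>1$. This shows that the integral of $w_M(s|a)$ against any polynomially bounded function of $s$ can be differentiated in $a$ under the integral sign. It covers eq.~(\ref{binom}). It also covers eq.~(\ref{semigroup}), because the choice $c=1$, $j=0$ shows that $w_M(s|t)$ is bounded in $t$.

Differentiating eq.~(\ref{wG}) at $a=1$ and comparing with eq.~(\ref{G2}), we obtain
\begin{equation}\label{chiG}
\chi_j^{(M)}(s)=\int\frac{dz}{2\pi i}\ s^{-z}\,\Gamma(z)^M\,(z-1)\cdots(z-j)=(-1)^j\,\MG{M,1}{1,M+1}{-j}{0,\ldots,0}{s}\ .
\end{equation}
The polynomials in the integrands of eqs.~(\ref{G1}) and (\ref{chiG}) are both monic of degree $j$. There are therefore constants $c_{jk}$ such that
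\begin{equation}\label{span}
\chi_j^{(M)}(s)=\MG{M,0}{0,M}{-}{0,\ldots,0,j}{s}+\sum_{k=0}^{j-1}c_{jk}\,\MG{M,0}{0,M}{-}{0,\ldots,0,k}{s}\ ,
\end{equation}
so the determinants in eqs.~(\ref{jpdfchi}) and (\ref{main1}) are equal.

\end{document}
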